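\documentclass[10pt]{iopart}

\usepackage{iopams}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\perm}{{\rm Perm}}
\newcommand{\E}[1]{\Big\langle #1 \Big\rangle}

\newenvironment{proof}[1][Proof:]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}

\begin{document}

\title{Belief propagation and loop series for the permanent without loop calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the formula of Watanabe and Chertkov that relates the permanent of a non-negative matrix $P$, its Belief Propagation (BP) estimate $Z_{BP}$ and the Loop Series $z_{LS}$,
$\perm(P)/Z_{BP}=\perm(\beta.*(1-\beta))/\prod_{i,j}(1-\beta_i^j)=z_{LS}$,
where $\beta$ is the doubly stochastic matrix of BP marginals. We prove both equalities from the definitions, by centering the edge variables at $\beta$. The first holds separately for each perfect matching and follows from a single cancellation. For the second we read the Loop Series as an average over a random subgraph with independent edges, and we find that only perfect matchings survive the averaging. The argument uses neither the general Loop Calculus theorem nor determinants nor the Ihara-Bass formula. It applies unchanged to matrices with zero entries and to non-bipartite graphs.
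\end{abstract}

\section{Introduction}

The permanent of a non-negative $N\times N$ matrix is the total weight of the perfect matchings of a bipartite graph. Its exact evaluation is $\#P$-hard \cite{Val}. It admits a polynomial randomized approximation scheme \cite{JSV}, and a much lighter deterministic estimate is supplied by Belief Propagation (BP) \cite{CKV,HJ}, that is, by minimizing the Bethe Free Energy (BFE) \cite{YFW,Von}. This estimate is a lower bound on the permanent \cite{Gur} and is accurate to within a factor $2^{N/2}$ \cite{AR}. See \cite{DJ} for a recent refinement in terms of the girth.

The error of BP also has two exact descriptions. The Loop Calculus of Chertkov and Chernyak \cite{CCa,CCb} writes it as a Loop Series (LS), a signed sum over subgraphs without vertices of degree one. For matchings, an expansion of this kind goes back to Nagle \cite{Nag}. Watanabe and Chertkov \cite{WC} discovered that the error, and hence the whole series, is an explicit multiple of a second permanent, built from the BP marginals.

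Two derivations are given in \cite{WC}. The direct one expresses $Z_{BP}$ through the Lagrange multipliers, expresses the permanent through the same multipliers by rescaling rows and columns, and then eliminates them. It is the shortest proof known to us. It reappears in \cite[appendix B.1]{CY}, and the formula is extended to arbitrary graphs in \cite{CGS}. This derivation does not involve the LS. To reach the series one must add the general theorem of \cite{CCa,CCb} and a computation of its vertex factors, carried out in \cite[section 4]{CGS} and \cite[theorem 6.4]{Wat}. The other derivation of \cite{WC} starts from the LS. It passes through the Ihara-Bass formula, a multivariate version of that formula, and the Godsil-Gutman average of a squared determinant \cite{GG}.

{\bf Our results.}
The formulas below are known, and our contribution is their proof.
(i) In subsection \ref{subsec:one} we prove the main theorem of \cite{WC} (theorem 3 there) for one perfect matching at a time. The two evaluations and the elimination are replaced by one cancellation, and nothing about the permanent is used beyond its definition. The saving here is modest: the direct proof was already short, and it rests on the same row and column sums.
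(ii) The larger saving is in subsection \ref{subsec:two}, where the LS is summed (theorem 5 of \cite{WC}) using only the mean and the variance of a Bernoulli variable. To our knowledge this argument is new.
(iii) Together the two statements give the Loop Calculus formula for the permanent, which thus becomes a corollary instead of an ingredient.
Sections \ref{sec:BP} and \ref{sec:LS} contain only definitions and notation. No result from the literature is used in the proofs.

\section{Background (I): Perfect Matchings and the BP Equations}
\label{sec:BP}

Let $P=(P_i^j)$ be a non-negative $N\times N$ matrix. The temperature of \cite{WC} is absorbed in the entries, $P_i^j=(p_i^j)^{1/T}$. Let $V$ be the set of the $N$ rows and $N$ columns, and let $E$ be the set of edges $e=(i,j)$ with $P_e\equiv P_i^j>0$. We identify vectors indexed by $E$ with matrices that vanish outside $E$. For a positive vector $A$ and a real vector $x$ we write $A^x=\prod_{e\in E}A_e^{x_e}$. A perfect matching is a vector $\sigma\in\{0,1\}^E$ with $\sum_{e\ni v}\sigma_e=1$ at every $v\in V$, and
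\begin{equation}
\perm(A)=\sum_\sigma A^\sigma .
\label{perm}
\end{equation}

The non-integer beliefs are the vectors $\beta$ that satisfy
\begin{equation}
\forall e\in E:\ 0<\beta_e<1;\qquad \forall v\in V:\ \sum_{e\ni v}\beta_e=1.
\label{ds}
\end{equation}
For positive $P$ these are the doubly stochastic matrices with no integer entry, which is the setting of \cite{WC}. The BFE, in units of $T$, and the BP estimate at $\beta$ are
\begin{equation}
\fl
{\cal F}(\beta)=\sum_{e\in E}\Big(\beta_e\ln\frac{\beta_e}{P_e}-(1-\beta_e)\ln(1-\beta_e)\Big),
\qquad Z_{BP}=\exp(-{\cal F}(\beta)).
\label{BFE}
\end{equation}
Throughout we abbreviate
\begin{equation}
Q_e=\beta_e(1-\beta_e),\qquad D=\prod_{e\in E}(1-\beta_e),
\label{QD}
\end{equation}
so that $Q$ is the element-wise product $\beta.*(1-\beta)$. A vector $\beta$ satisfying (\ref{ds}) is a {\it non-integer solution of the BP equations} if there are real numbers $\mu_v$ such that
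\begin{equation}
\forall e=(u,v)\in E:\quad Q_e=P_e\exp(\mu_u+\mu_v).
\label{BP}
\end{equation}

\section{Background (II): The Loop Series}
\label{sec:LS}

For $C\subseteq E$, let $q_v=q_v(C)$ be the number of edges of $C$ at the vertex $v$. The LS is
\begin{equation}
z_{LS}=\sum_{C\subseteq E}\ \prod_{v\in V}(1-q_v)\prod_{e\in C}\frac{\beta_e}{1-\beta_e}.
\label{LS}
\end{equation}
A vertex with $q_v=0$ contributes the factor $1$, and a vertex with $q_v=1$ makes the term vanish. Thus (\ref{LS}) equals $1$ plus a sum over the generalized loops, exactly as in \cite{WC}. We take (\ref{LS}) as a definition and assume no relation between $z_{LS}$ and $\perm(P)$.

\section{The BP Error and the Loop Series as a Permanent}
\label{sec:main}

This section has two independent parts. In each we subtract $\beta$ from a $0/1$ vector on the edges. In the first the vector is a perfect matching, and the difference sums to zero at every vertex. In the second it is a random subgraph, and the difference has mean zero on every edge.

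\subsection{One perfect matching at a time}
\label{subsec:one}

\begin{theorem}[BP Error as a Permanent]
\label{thm:main}
Let $\beta$ be a non-integer solution of the BP equations. Then $P^\sigma/Z_{BP}=Q^\sigma/D$ for every perfect matching $\sigma$, and therefore
\begin{equation}
\perm(P)/Z_{BP}=\perm(\beta.*(1-\beta))\prod_{e\in E}(1-\beta_e)^{-1}.
\label{main}
\end{equation}
\end{theorem}

\begin{proof}
Both $\sigma$ and $\beta$ sum to one at every vertex, so (\ref{BP}) gives
\begin{equation}
\sum_{e}(\sigma_e-\beta_e)\ln\frac{Q_e}{P_e}=\sum_v\mu_v\sum_{e\ni v}(\sigma_e-\beta_e)=0.
\label{cancel}
\end{equation}
Hence the exponent $\beta$ may be replaced by $\sigma$ in the definition (\ref{BFE}) of $Z_{BP}$:
\[
Z_{BP}=\prod_e(1-\beta_e)\Big(\frac{P_e}{Q_e}\Big)^{\beta_e}
=\prod_e(1-\beta_e)\Big(\frac{P_e}{Q_e}\Big)^{\sigma_e}=D\,\frac{P^\sigma}{Q^\sigma}.
\]
Multiply by $Q^\sigma$ and sum over $\sigma$.
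\end{proof}

\begin{remark}{\rm
The multipliers appear only because the hypothesis is phrased with them. Since $\partial{\cal F}/\partial\beta_e=\ln(Q_e/P_e)+2$ and $\sum_e(\sigma_e-\beta_e)=0$, the left-hand side of (\ref{cancel}) is the derivative of ${\cal F}$ at $\beta$ in the direction of $\sigma$. It therefore vanishes at any interior minimum of the BFE, and the theorem follows for such a minimum without deriving (\ref{BP}).

The term-by-term identity is the matching case of the reparameterization property of BP fixed points, due to Wainwright, Jaakkola and Willsky \cite{WJW}. For the Ising model, the corresponding identity serves in \cite{WF} as the definition of the Bethe approximation.
}
\end{remark}

\subsection{The LS as an average over a random subgraph}
\label{subsec:two}

\begin{theorem}[LS as a Permanent]
\label{thm:LS}
For every $\beta$ satisfying (\ref{ds}),
\begin{equation}
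z_{LS}=\perm(\beta.*(1-\beta))\prod_{e\in E}(1-\beta_e)^{-1}.
\label{sum}
\end{equation}
\end{theorem}

\begin{proof}
Form a random set $C$ by including each edge $e$ independently with probability $\beta_e$. Let $x_e$ be the indicator of $e\in C$, and let $\langle\cdots\rangle$ denote the expectation. A given $C$ has probability $D\prod_{e\in C}\beta_e/(1-\beta_e)$. Hence, by (\ref{LS}) and then (\ref{ds}),
\begin{equation}
D\,z_{LS}=\E{\prod_{v}(1-q_v)}=\E{\prod_{v}\sum_{e\ni v}(\beta_e-x_e)}.
\label{average}
\end{equation}
Expand the last product, so that every vertex picks one of its edges. The variables $\beta_e-x_e$ are independent, with mean $0$ and variance $Q_e$. A term therefore has mean zero if some edge is picked by only one of its ends. In the remaining terms every picked edge is picked by both ends. These terms correspond one-to-one to the perfect matchings $\sigma$, and the term of $\sigma$ has mean $Q^\sigma$. Thus $D\,z_{LS}=\perm(Q)$.
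\end{proof}

The right-hand sides of (\ref{main}) and (\ref{sum}) coincide, which gives the following.

\begin{corollary}[Loop Calculus for the Permanent]
\label{cor:LC}
At any non-integer solution of the BP equations, $\perm(P)=Z_{BP}\,z_{LS}$.
\end{corollary}

\begin{remark}{\rm
The vanishing of unpaired centered variables is the mechanism of the Godsil-Gutman estimator \cite{GG}. Here it acts on a product of degrees, with no determinant. Sudderth, Wainwright and Willsky \cite{SWW} derive the LS by averaging over a product of single-variable beliefs. In their argument the random object is a configuration of the model, and the loops label the terms of an expansion. In (\ref{average}) these roles are exchanged: the loop is random, and the matchings label the terms. Bernoulli edge weights also occur, with a different summand, in the random-cluster form of the Ising LS in \cite{WF}.
}
\end{remark}

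\begin{example}{\rm
Let $P$ be the $3\times3$ matrix of ones, with the solution $\beta_e=1/3$. Then $\perm(P)=6$ and $Z_{BP}=64/27$, while $\perm(Q)=6\,(2/9)^3$ and $D=(2/3)^9$. Both sides of (\ref{main}) equal $81/32$. The generalized loops of $K_{3,3}$ are nine $4$-cycles, six $6$-cycles, six copies of $K_{2,3}$, eighteen subgraphs with seven edges, nine with eight edges, and the whole graph. In this order they give
\[
z_{LS}=1+\frac{9}{2^4}+\frac{6}{2^6}-\frac{6\cdot4}{2^6}+\frac{18\cdot4}{2^7}+\frac{9\cdot16}{2^8}+\frac{64}{2^9}=\frac{81}{32}.
\]
}
\end{example}

\section{Arbitrary Graphs and Monomers}
\label{sec:general}

Neither proof distinguishes rows from columns. Theorems \ref{thm:main} and \ref{thm:LS} and corollary \ref{cor:LC} therefore hold word for word on any finite graph $(V,E)$ without self-loops and with positive edge weights, when $\perm$ is read as the sum (\ref{perm}) over perfect matchings. This is the generality announced in \cite{WC} and worked out in \cite{CGS}.

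The vertex constraints in (\ref{ds}) can also be dropped from theorem \ref{thm:LS}. For any $\beta\in(0,1)^E$ put $m_v=1-\sum_{e\ni v}\beta_e$, so that $1-q_v=m_v+\sum_{e\ni v}(\beta_e-x_e)$. In the expansion a vertex may now pick $m_v$ instead of an edge. The surviving terms correspond to all matchings $M$, perfect or not, and
\begin{equation}
D\,z_{LS}=\sum_{M}\ \prod_{e\in M}Q_e\prod_{v\ {\rm not\ covered\ by}\ M}m_v .
\end{equation}
For constant $\beta$ this is, after a change of variable, the monomer-dimer formula of Watanabe and Fukumizu for their $\omega$-polynomial \cite{WF}.

\section{Path Forward}
\label{sec:path}

We have dealt only with the exact identities, and two questions about inequalities suggest themselves.
(1) Schrijver's inequality $\perm(Q)\geq D$ \cite{Sch} underlies the lower bound of \cite{Gur}. By (\ref{average}) it says that the mean of $\prod_v(1-q_v)$ is at least the probability that $C$ is empty. A proof in these terms would have to use bipartiteness, because the mean is zero on a triangle with $\beta_e=1/2$.
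(2) It would be interesting to know whether the average (\ref{average}) also gives a short route to the upper bounds of \cite{AR,DJ}.

\end{document}
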